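\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fv}{\mathfrak v}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ad}{ad}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Foliations on Nilpotent Groups]{Metric Foliations on Nilpotent Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every metric foliation of a simply connected nilpotent Lie group with a left-invariant metric consists of generalized helices around a subgroup. We deduce the classification of metric foliations, in all dimensions, on Heisenberg groups and on compact nilmanifolds.
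\end{abstract}

\maketitle

\section{Introduction}

A smooth, non-singular foliation is \textit{metric}, or \textit{Riemannian}, if it is locally given by the fibers of a Riemannian submersion. It is \textit{homogeneous} if its leaves are the orbits of a connected group of isometries. Homogeneous foliations are metric. On round spheres, Gromoll--Grove \cite{GG} and Lytchak--Wilking \cite{LW} show that the converse fails only for the Hopf fibration of $S^{15}$ by $7$-spheres. On Euclidean spaces the converse always holds, by the combined work of Gromoll--Walschap \cite{GW97,GW01}, Florit--Goertsches--Lytchak--T\"oben \cite{FGLT} and Speran\c ca--Weil \cite{SW}.

Mainkar--Schmidt \cite{MS} record the general problem of deciding how far the converse holds on manifolds with large isometry groups. For non-abelian nilpotent groups, the classification results known to us concern the two extreme dimensions on Heisenberg groups: metric foliations of dimension one (Munteanu \cite{Mu}) and of codimension one (Walschap \cite{Wa}) are homogeneous. This leaves the following open:

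\vspace{0.2cm}
\noindent\textit{Question.} What are the metric foliations of a nilpotent Lie group with a left-invariant metric? On a Heisenberg group, are they all homogeneous?
\vspace{0.2cm}

Throughout, $N$ is a simply connected nilpotent Lie group with an arbitrary left-invariant metric, and $\fn$ is its Lie algebra. We write $\exp$ for the Lie exponential and $\Exp$ for the Riemannian exponential at the identity $e$.

\begin{theoremA}
Let $\F$ be a metric foliation of $N$. Then, up to a left translation,
\begin{enumerate}
\item one leaf is a subgroup $K$, with Lie algebra $\fk$;
\item there is a homomorphism $\phi\colon K\to SO(\fk^\perp)$ such that the leaves are the sets
\[\{k\Exp(\phi(k)x)~|~k\in K\},\qquad x\in\fk^\perp.\]
\end{enumerate}
Moreover, the leaves are the fibers of a real-analytic Riemannian submersion whose base is diffeomorphic to a Euclidean space.
\end{theoremA}

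The pairs $(K,\phi)$ that occur are characterized by one explicit identity (Proposition \ref{prop:converse}). We do not list its solutions for every $N$, but we determine the resulting foliations in two cases.

\begin{theoremB}
Let $N$ be the Heisenberg group of dimension $2n+1$. A metric foliation of $N$ is homogeneous, or is the preimage of a homogeneous foliation of $N/[N,N]=\R^{2n}$. Inhomogeneous metric foliations of dimension $p$ exist if and only if $2\le p\le 2n-1$.
\end{theoremB}

\begin{theoremC}
Let $\Gamma$ be a lattice in $N$. The metric foliations of $\Gamma\backslash N$ are exactly those induced by the cosets of connected normal subgroups of $N$.
\end{theoremC}

Thus homogeneity on Heisenberg groups holds precisely in the dimensions treated in \cite{Mu,Wa} and in the trivial ones. The alternative in Theorem B does not extend to all nilpotent groups (Example \ref{ex}).

Section \ref{sec:euclid} recalls the Euclidean case and outlines the proof of Theorem A, which occupies Sections \ref{sec:subgroup}--\ref{sec:hom}. Theorems B and C are proved in Section \ref{sec:app}.

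\section{The Euclidean proof and its limits}\label{sec:euclid}

For submersions from abelian groups, Theorem A reads as follows.

\begin{theorem}[\cite{GW97,GW01,SW}]
Up to congruence, a Riemannian submersion of $\R^{k}\times\R^q$ with connected $k$-dimensional fibers has fibers $\{(v,\phi(v)x)~|~v\in\R^k\}$, for some homomorphism $\phi\colon\R^k\to SO(q)$.
\end{theorem}

Call a vector field \textit{basic} if it is horizontal and locally projectable, and let $A_XY$ be the vertical part of $\nabla_XY$. In \cite{GW97}, the soul of the base provides an affine fiber. Along this fiber, $A_XY$ is a gradient for all basic $X,Y$; this is proved in \cite{SW}, using a computation with the volume form of the fibers from \cite{GW01}. By O'Neill's formula this gradient has constant length, so it is parallel.

We keep this last step, in the form of Lemma \ref{lem:liouville}. The others are not available. A non-abelian $N$ has sectional curvatures of both signs, so the soul theorem does not apply. Also, $A_XY$ need not be a gradient: for the cosets of a $3$-dimensional Heisenberg subgroup of the $5$-dimensional one, it is dual to a contact form. We proceed instead in three steps:

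\textbf{Step 1:} Busemann functions descend to $N/[N,N]$. A soul construction there, iterated, produces the leaf $K$.

\textbf{Step 2:} Basic fields along $K$ differ from left-invariant ones by a map $\phi\colon K\to SO(\fk^\perp)$. Layer by layer, $K$ fibers over generic orbits of the group generated by $\phi(K)$. This forces that group to be abelian.

\textbf{Step 3:} The rotation angles of $\phi$ solve an eikonal equation whose entire solutions are homomorphisms.

\vspace{0.2cm}

We identify tangent spaces with $\fn$ by left translations. Subgroups of $N$ other than lattices are assumed connected, hence are closed and contractible; see \cite{CG} for background. A set is \textit{saturated} if it is a union of leaves, and a function is \textit{basic} if it is constant on leaves. We use the following standard properties of metric foliations on complete manifolds \cite{GWbook,Mo}.
\begin{enumerate}[(F1)]
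\item The distance to a non-empty saturated set is basic.
\item The restriction to a saturated submanifold is a metric foliation.
\item If $X$ is basic along a curve in a leaf, then the geodesics with initial velocities $X$ are horizontal, and at each time they lie in one leaf.
\end{enumerate}

\section{One leaf is a subgroup}\label{sec:subgroup}

Let $\rho\colon N\to\E=N/[N,N]$ be the projection. It is a Riemannian submersion onto the Euclidean space $\E\cong[\fn,\fn]^\perp$, and its horizontal geodesics are the curves $t\mapsto p\exp(tx)$ with $x\perp[\fn,\fn]$.

If $N$ is not abelian, there is a central unit vector of the form $z=[a,b]$. Since $\exp(t^2z)$ is the commutator of $\exp(ta)$ and $\exp(tb)$,
\begin{equation}\label{eq:distortion}
d(e,\exp\tau z)\le C\sqrt{|\tau|}\qquad\text{for all }\tau\in\R.
\end{equation}

\subsection{Rays and Busemann functions}

Ammann \cite{Am} deduces from \eqref{eq:distortion} that lines in $N$ are orthogonal to $[\fn,\fn]$. A variant of his argument covers rays.

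\begin{lemma}\label{lem:rays}
Every ray in $N$ is orthogonal to $[\fn,\fn]$.
\end{lemma}

\begin{proof}
Let $c$ be a unit speed geodesic with $\dot c(0)\not\perp[\fn,\fn]$. We show, by induction on $\dim N$, that there is $T>0$ with $d(c(t),c(t+T))\le T-1$ for all $t$. The abelian case is vacuous, so take $z$ as above. It is a Killing field, hence $a=\lr{\dot c,z}$ is constant.

If $a\ne0$, the curve $c(t)\exp(-atz)$ has speed $\sqrt{1-a^2}$. Thus $d(c(t),c(t+T))\le T\sqrt{1-a^2}+C\sqrt T$, and any large $T$ will do.

If $a=0$, then $c$ projects to a geodesic of $N/\exp(\R z)$ to which the induction hypothesis applies, with some $T$. Lifting shortest curves horizontally, we find for each $t$ a number $\tau$ with
\[d\big(c(t),c(t+T)\exp\tau z\big)\le T-1.\]
Since $d(e,\exp\tau z)\le 2T$, we have $|\tau|\le C'$ with $C'$ independent of $t$. Concatenating central translates of $m$ such curves gives
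\[d(c(t),c(t+mT))\le m(T-1)+C\sqrt{mC'},\]
which is at most $mT-1$ for large $m$.
\end{proof}

Let $S_j$ be closed saturated sets with $d(p_0,S_j)\to\infty$. A subsequence of the functions $d(p_0,S_j)-d(\cdot,S_j)$ converges to a basic $1$-Lipschitz function, which we call a \textit{Busemann function} of $\F$.

\begin{lemma}\label{lem:busemann}
A Busemann function $b$ of $\F$ descends to a non-constant, convex, $1$-Lipschitz function on $\E$.
\end{lemma}

\begin{proof}
Shortest geodesics from any point $p$ to $S_j$ subconverge to a ray $c$ with $b(c(t))=b(p)+t$. If $b$ is differentiable at $p$, then $\nabla b(p)=\dot c(0)\perp[\fn,\fn]$. As $b$ is Lipschitz, it is constant on the fibers of $\rho$. The induced function is $1$-Lipschitz and, from each $x\in\E$, grows at unit rate along a ray $x+tv$. Hence
\[b(y)\ge\lim_{t\to\infty}\big(b(x)+t-|y-x-tv|\big)=b(x)+\lr{v,y-x}\]
for all $y\in \E$, which proves convexity.
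\end{proof}

The next lemma shows that Busemann functions exist. It uses the theorem of \cite{FGLT} that a metric foliation of a complete contractible manifold has a closed leaf.

\begin{lemma}\label{lem:unbounded}
If $\F$ has codimension $q>0$, there are leaves arbitrarily far from $e$.
\end{lemma}

\begin{proof}
Let $P\to N$ be the $SO(q)$-bundle of oriented orthonormal horizontal frames. By Molino's structure theorem (\cite{Mo}; see also \cite{FGLT}), there is an $SO(q)$-equivariant fiber bundle $\kappa\colon P\to Y$ over a manifold $Y$, whose fiber is a connected manifold $F$, such that $Y/SO(q)$ is the space of leaf closures. If the lemma fails, then $Y$ is compact.

Since $N$ is contractible, an orbit map $j\colon SO(q)\to P$ is a homotopy equivalence. So every loop in $Y$ is homotopic to the orbit of a loop in $SO(q)$, and equivariance shows that $\pi_1(Y)$ acts trivially on $H_*(F)$. We use $\mathbb Z_2$ coefficients. Let $a=\dim Y$ and let $b$ be maximal with $H_b(F)\ne0$. The term $E^2_{a,b}$ of the Serre spectral sequence survives, so
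\[H_{a+b}(P)\longrightarrow H_{a+b}\big(P,P\setminus\kappa^{-1}(y)\big)\cong H_b(F)\]
is non-zero for every $y\in Y$. Therefore the image of $j$ meets every fiber of $\kappa$. This means that all leaves are dense, contradicting the existence of a closed leaf.
\end{proof}

\subsection{The soul construction}

We now adapt the construction of Cheeger--Gromoll \cite{CGr}. Compare Boltner \cite{Bo}, who finds an affine leaf for equidistant foliations of Euclidean space.

\begin{lemma}\label{lem:soul}
If $\F$ has positive codimension, then some proper affine subspace of $\E$ has saturated preimage.
\end{lemma}

\begin{proof}
Call a non-empty closed subset of $\E$ \textit{admissible} if its preimage is saturated. Non-empty intersections of admissible sets are admissible, so each $x\in\E$ lies in a smallest admissible set $[x]$. By (F1), the distance to an admissible set is constant on $[x]$. In particular, $d(x,[y])=d(y,[x])$.

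By Lemmas \ref{lem:busemann} and \ref{lem:unbounded}, there is a convex admissible set other than $\E$. Choose one of least dimension and a point $x_0$ in it. Let $M$ be the intersection of all convex admissible sets containing $x_0$. It again has least dimension.

We claim that the sets $[x]$, $x\in M$, all meet a fixed ball. Otherwise $d(x_0,[x_j])\to\infty$ for some $x_j\in M$, and the preimages of $[x_j]$ define a Busemann function $b$ with $b(x_0)=0$. The set $\{b\le0\}$ is convex and admissible, so it contains $M$. But shortest segments from $x_0$ to $[x_j]\subset M$ subconverge to a ray in $M$ along which $b$ increases, a contradiction.

Suppose that the relative boundary $\partial M$ is non-empty. Then $\rho^{-1}(M)$ is a topological manifold with boundary $\rho^{-1}(\partial M)$. Flows of compactly supported fields tangent to $\F$ preserve this manifold, hence its boundary, so $\partial M$ is admissible. By the claim, the concave function $d(\cdot,\partial M)$ attains its maximum on $M$. The set of maxima is convex, admissible and of smaller dimension, which is impossible. Hence $M$ is an affine subspace.
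\end{proof}

\begin{prop}\label{prop:flag}
After a left translation, one leaf is a subgroup $K$. Moreover, the subgroups
\[N_0=N,\qquad N_{i+1}=K\,[N_i,N_i]\]
are saturated, and $N_r=K$ for some $r$.
\end{prop}

\begin{proof}
The preimage in Lemma \ref{lem:soul} is a coset of a proper subgroup. The first assertion follows from (F2) by induction on $\dim N$.

Let $x\in\E$ be a unit vector orthogonal to $\rho(K)$, and let $S_j$ be the closure of the leaf through $\exp(jx)$. Since $d(\exp jx,K)=j$, (F1) gives $d(k,S_j)=j$ for all $k\in K$. We obtain a Busemann function $b_x$ with $b_x|_K=0$ and $b_x(\exp tx)=t$ for $t\ge0$. By Lemma \ref{lem:busemann},
\[\lr{x,y}\le b_x(y)\le d(y,\rho(K))\qquad\text{for all }y\in\E.\]
Taking the supremum over $x$, we see that $d(\cdot,N_1)$ is basic. So $N_1$ is saturated, and we may repeat the argument in $N_1$. Finally, $N_{i+1}\ne N_i$ unless $N_i=K$, because a proper subalgebra of a nilpotent Lie algebra does not surject onto its abelianization.
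\end{proof}

\section{$\phi$ has abelian image}\label{sec:abelian}

Let $\fn_i$ be the Lie algebra of $N_i$, and set
\[V_i=\fn_i\cap\fn_{i+1}^\perp,\qquad \fm=\fk^\perp=V_0\oplus\dots\oplus V_{r-1}.\]
As $K$ is simply connected, each $y\in\fm$ extends to a unique basic field $k\mapsto\phi(k)y$ along $K$. This defines a smooth map $\phi\colon K\to SO(\fm)$ with $\phi(e)=1$. Since the $N_i$ are saturated, $\phi(k)$ preserves every $V_i$.

\subsection{Coordinates}

The normal exponential map of $N_{i+1}$ in $N_i$ is the diffeomorphism
\begin{equation}\label{eq:normalexp}
N_{i+1}\times V_i\to N_i,\qquad (n,x)\mapsto n\exp x.
\end{equation}
For $u\in\fn_{i+1}$, define $J_i(u)\in\mathfrak{so}(V_i)$ by $\lr{J_i(u)x,y}=\lr{u,[x,y]}$. Koszul's formula gives $\lr{\nabla_ux,y}=-\frac12\lr{J_i(u)x,y}$ for $x,y\in V_i$. So normal parallel transport along $t\mapsto n\exp tu$ is $e^{tJ_i(u)/2}$. For $x=\sum x_i\in\fm$, define recursively $\tilde x_{r-1}=x_{r-1}$ and
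\[\tilde x_i=e^{J_i(\tilde x_{i+1})/2}\cdots e^{J_i(\tilde x_{r-1})/2}x_i,\qquad \theta(x)=\exp\tilde x_{r-1}\cdots\exp\tilde x_0 .\]
Then $(k,x)\mapsto k\,\theta(x)$ is a real-analytic diffeomorphism $K\times\fm\to N$.

\begin{lemma}\label{lem:pi}
The leaves of $\F$ are the fibers of the submersion
\begin{equation}\label{eq:pi}
\pi\colon N\to\fm,\qquad \pi(k\,\theta(x))=\phi(k)^{-1}x.
\end{equation}
\end{lemma}

\begin{proof}
Fix $y\in\fm$ and let $x=\phi(k)y$. Let $\gamma_k$ be the broken curve that starts at $k$ and follows $\tilde x_{r-1},\dots,\tilde x_0$, each for unit time. We show, one segment at a time, that the $\gamma_k$ are horizontal and that $k\mapsto\gamma_k(t)$ stays in one leaf for each $t$.

Assume this for the segments preceding $\tilde x_i$; they lie in $N_{i+1}$. For nearby $k$, a local Riemannian submersion defining $\F|_{N_i}$ sends these curves to one and the same curve. Since they are horizontal, it sends parallel normal fields of $N_{i+1}$ along them to parallel normal fields of the image of $N_{i+1}$. Now $x_i$ is basic along $K$, so its parallel translate $\tilde x_i$ is basic as a function of $k$. By (F3), applied in $N_i$, the assertion holds on the next segment.

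Thus each fiber of $\pi$ is an open subset of a leaf. As leaves are connected, the fibers are the leaves.
\end{proof}

\subsection{The orbits of $\phi$}

Fix $i$, write $V=V_i$, and restrict $\phi$ to $V$. Put $\omega_k=\phi(k)^{-1}d\phi_k\colon\fk\to\mathfrak{so}(V)$.

\begin{lemma}\label{lem:estimate}
There are constants $C,m$ with the following property. For unit vectors $y,z\in V$, the covectors $\lambda_k=\lr{\omega_k(\cdot)y,z}\in\fk^*$ satisfy
\[|\lambda_k|\le C\big(T^m|\lambda_{k'}|+T^{-1}\big)\qquad\text{for all }k,k'\in K,\ T\ge1.\]
\end{lemma}

\begin{proof}
We work in $N_i$, with the coordinates \eqref{eq:normalexp}. The differential of \eqref{eq:normalexp} is the endomorphism $P_x$ of $\fn_i=\fn_{i+1}\oplus V$ given by
\[P_x(u+v)=e^{-\ad x}u+\frac{1-e^{-\ad x}}{\ad x}\,v.\]
The map $P_x-1$ sends each term of the lower central series of $\fn_i$ into the next. Hence $P_x^{-1}$ is a polynomial in $x$, say of degree at most $m$, and $\zeta\circ P_x^{-1}=\zeta$ for every covector $\zeta$ vanishing on $\fn_{i+1}$.

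The $V$-component of $\pi$ has the form $\pi_i(n\exp x)=h(n)^{-1}x$, where $h\colon N_{i+1}\to SO(V)$ extends $\phi$. Let $f$ be a linear function of the components $\pi_j$, $j>i$. It depends only on $n$. Let $\Lambda_k\in\fn_{i+1}^*$ be the differential at $n=k$ of
\[n\mapsto\lr{h(n)^{-1}\phi(k)y,z}+f(n).\]
Then $\Lambda_k|_\fk=-\lambda_k$. Since $df_{k'}$ can be any covector in $\fn_{i+1}^*$ vanishing on $\fk$, we can choose $f$ so that $|\Lambda_{k'}|=|\lambda_{k'}|$.

For $t>0$, the function $F_t=\lr{\pi_i,z}+tf$ is basic. So $|dF_t|$ takes the same value at all points $k\exp(t\phi(k)y)$, $k\in K$, which form the leaf $\pi^{-1}(ty)$. At these points,
\[dF_t=\lr{\phi(k)z,\cdot}+t\,Q_k(t),\qquad Q_k(t)=\Lambda_k\circ P^{-1}_{t\phi(k)y},\]
where $\Lambda_k$ is extended by zero on $V$. Consequently, for $t\ge 1$,
\[|Q_k(t)|\le|Q_{k'}(t)|+2/t\le C_1t^m|\lambda_{k'}|+2/t.\]
Finally, $Q_k$ is a polynomial of degree at most $m$ with $Q_k(0)=\Lambda_k$. Therefore $|\lambda_k|\le|\Lambda_k|\le C_2\max_{[T,2T]}|Q_k|$, where $C_2$ depends only on $m$.
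\end{proof}

\begin{prop}\label{prop:abelian}
The image of $\phi\colon K\to SO(\fm)$ lies in a torus.
\end{prop}

\begin{proof}
It suffices to treat each $V=V_i$. Let $\fg\subset\mathfrak{so}(V)$ be the Lie algebra generated by all $\omega_k(u)$, and let $G\subset SO(V)$ be the corresponding connected Lie subgroup. It need not be closed, but $\phi$ is a smooth map into $G$. We must show that $\fg$ is abelian.

Letting $T\to\infty$ in Lemma \ref{lem:estimate}, we see that if one $\lambda_{k'}$ vanishes, then all $\lambda_k$ do. Thus the subspace $D_y=\omega_k(\fk)y$ does not depend on $k$. On the open dense set $U\subset V$ where its dimension is maximal, $D$ is a smooth distribution. For $y\in U$, the differential of $k\mapsto\phi(k)^{-1}y$ at $k$ has image $D_{\phi(k)^{-1}y}$. Near $e$ this map has constant rank, and its image is an integral manifold of $D$ through $y$. So $D$ is involutive on $U$. As the linear vector fields $\omega_k(u)$ are tangent to $D$, we conclude that $D_y=\fg y$ for $y\in U$.

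Fix a unit vector $y\in U$ and consider
\[\Phi\colon K\to Gy\cong G/G_y,\qquad\Phi(k)=\phi(k)y.\]
The image of $d\Phi_k$ is $\phi(k)\fg y$, so $\Phi$ is a submersion. For unit $z\in D_y$, the number $|\lambda_e|$ is bounded below by a positive constant. Lemma \ref{lem:estimate}, with one large $T$, then gives $c>0$ such that
\[|d\Phi_k^*(\phi(k)z)|=|\lambda_k|\ge c\qquad\text{for all }k\in K\text{ and unit }z\in D_y.\]
Hence $|d\Phi(u)|\ge c|u|$ for $u\perp\ker d\Phi$. Since $K$ is complete, smooth curves in $Gy$ have globally defined lifts orthogonal to the fibers. By Ehresmann's theorem, $\Phi$ is a fiber bundle.

It lifts to a fiber bundle $K\to X$ over the universal cover $X$ of $Gy$, with fiber a manifold $F$. If $a,b$ are maximal with $H_a(X;\mathbb Z_2)\ne0$ and $H_b(F;\mathbb Z_2)\ne0$, the Serre spectral sequence gives $H_{a+b}(K;\mathbb Z_2)\ne0$. As $K$ is contractible, $a=0$.

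On the other hand, the universal cover of $G$ is $\tilde G=S\times\R^l$ with $S$ compact and semisimple, and $X=\tilde G/I$ with $I$ closed and connected. The group $SI$ is the product of $S$ and a linear subspace of $\R^l$. So $X$ fibers over the vector space $\tilde G/SI$, with fiber the closed connected manifold $S/(S\cap I)$. Since $a=0$, this manifold is a point. Hence $[\fg,\fg]y=0$ for a dense set of unit vectors $y$, and $\fg$ is abelian.
\end{proof}

\section{$\phi$ is a homomorphism}\label{sec:hom}

On Euclidean space, a function whose gradient has constant length is affine. We need the following extension, in which $\alpha$ need not be closed.

\begin{lemma}\label{lem:liouville}
Let $\alpha$ be a left-invariant $1$-form on a simply connected nilpotent Lie group $K$ with a left-invariant metric. If $\varphi\colon K\to\R$ is smooth and $|d\varphi+\alpha|$ is constant, then $\varphi-\varphi(e)$ is a homomorphism.
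\end{lemma}

\begin{proof}
If $K$ is abelian, then $\alpha$ is the differential of a linear function, and this is the Euclidean statement. Otherwise take $z\in\fk$ as in \eqref{eq:distortion}, and set $\varphi_\tau(k)=\varphi(k\exp\tau z)$. Since $\varphi$ is Lipschitz, $|\varphi_\tau-\varphi|\le C\sqrt{|\tau|}$.

Let $\xi_\tau$ be the vector field dual to $d\varphi_\tau+\alpha$. As $z$ is central, all the $\xi_\tau$ have the same constant length. An integral curve $\gamma$ of $\xi_0$ is therefore defined for all time, and satisfies
\begin{equation}\label{eq:monotone}
\frac{d}{dt}(\varphi-\varphi_\tau)(\gamma(t))=\lr{\xi_0-\xi_\tau,\xi_0}=\tfrac12|\xi_0-\xi_\tau|^2.
\end{equation}
Put $\psi=d\varphi(z)$. Differentiating \eqref{eq:monotone} at $\tau=0$ shows that $\psi$ has a constant value $a$ along $\gamma$. Moreover, $\psi(\gamma(t)\exp\tau z)-a=\lr{\xi_\tau-\xi_0,z}$ at $\gamma(t)$. Integrating \eqref{eq:monotone}, we get, for every $T>0$,
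\[\int_0^\infty\!\!\int_0^T\big|\psi(\gamma(t)\exp\tau z)-a\big|^2\,d\tau\,dt<\infty .\]
So the inner integral tends to zero along a sequence $t_j$, and then
\[(\varphi_T-\varphi)(\gamma(t_j))=\int_0^T\psi(\gamma(t_j)\exp\tau z)\,d\tau\longrightarrow aT.\]
Thus $|a|T\le C\sqrt T$ for all $T$, and $a=0$. Since $\gamma$ was arbitrary, $\varphi$ descends to $K/\exp(\R z)$. The form $\alpha'=\alpha-\alpha(z)\lr{z,\cdot}$ also descends, and $|d\varphi+\alpha'|^2=|d\varphi+\alpha|^2-\alpha(z)^2$ is constant. Induction on $\dim K$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop:abelian}, $\fm$ is an orthogonal sum of a subspace fixed by $\phi(K)$ and of planes on which $\phi(K)$ acts by rotations. Let $e_1,e_2$ be an orthonormal basis of such a plane. Since $K$ is simply connected, the rotation angle is a smooth function $\varphi\colon K\to\R$ with $\varphi(e)=0$. The basic fields $X=\phi e_1$ and $Y=\phi e_2$ satisfy
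\begin{equation}\label{eq:A}
-\lr{A_XY,u}=\lr{\nabla_uX,Y}=d\varphi(u)+\alpha(u),\qquad u\in\fk,
\end{equation}
where $\alpha(u)=\lr{\nabla_ue_1,e_2}$ is left-invariant. By O'Neill's formula, $\sec_N(X,Y)+3|A_XY|^2$ is constant along $K$. But $X,Y$ span a left-invariant plane, so $\sec_N(X,Y)$ is constant. Therefore $|d\varphi+\alpha|$ is constant, and $\varphi$ is a homomorphism by Lemma \ref{lem:liouville}.

It follows that $\phi$ is a homomorphism and that \eqref{eq:pi} is real-analytic. The base of $\pi$ is complete, so each fiber is the set of endpoints of the horizontal lifts of a geodesic issuing from $0$. These endpoints are the points $k\Exp(\phi(k)x)$, $k\in K$, for some $x\in\fm$.
\end{proof}

Conversely, $N_i$, $V_i$ and $\theta$ are defined for any subgroup $K\subset N$. Given a homomorphism $\phi\colon K\to\prod SO(V_i)$, define $\pi$ by \eqref{eq:pi} and put
\[H(x,\xi)=\big|\lr{\xi,d\pi_{\theta(x)}(\cdot)}\big|^2,\qquad x,\xi\in\fm .\]

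\begin{prop}\label{prop:converse}
The fibers of $\pi$ form a metric foliation if and only if
\[H(\phi(k)x,\phi(k)\xi)=H(x,\xi)\qquad\text{for all }k\in K,\ x,\xi\in\fm.\]
Up to left translation, all metric foliations of $N$ arise in this way.
\end{prop}

\begin{proof}
The group $\phi(K)$ is abelian, being a connected nilpotent subgroup of a compact group. So $\pi(kp)=\phi(k)^{-1}\pi(p)$. Hence the left-hand side is the squared norm of $\lr{\xi,d\pi}$ at the point $k\,\theta(\phi(k)x)$ of $\pi^{-1}(x)$. The foliation is metric exactly when these norms are constant on each fiber. The last assertion was proved above.
\end{proof}

\section{Heisenberg groups and nilmanifolds}\label{sec:app}

\subsection{Heisenberg groups}

For any left-invariant metric, there is an orthogonal decomposition $\fn=\fv\oplus\R Z$ with $|Z|=1$, $Z$ central and $[x,y]=\Omega(x,y)Z$, where $\Omega$ is a symplectic form on $\fv$.

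\begin{proof}[Proof of Theorem B]
Let $K\ne N$ and $\phi$ be as in Theorem A, and put $G=\phi(K)$. Let $W$ be the projection of $\fk$ to $\fv$, so that $V=V_0$ is the orthogonal complement of $W$ in $\fv$. Define $B\colon V\to W$ and $J\colon V\to V$ by
\[\Omega(x,w+v)=\lr{Bx,w}+\lr{Jx,v}.\]
The form $Q(x)=|Bx|^2+\frac14|Jx|^2$ is positive definite. We use the coordinates $\exp(w+sZ)\exp x$, with $w\in W$, $s\in\R$ and $x\in V$. At $w=0$, $s=0$, the metric is
\[|dw|^2+|dx|^2+\big(ds-\lr{Bx,dw}-\tfrac12\lr{Jx,dx}\big)^2.\]
There are two cases.

\textit{Case 1: $Z\in\fk$.} Then $\fk=W\oplus\R Z$ and $\fm=V$. Writing $R_u=d\phi_e(u)$, we have $\pi=e^{-R_w-sR_Z}x$. If $R_Z=0$, then $\F$ is the preimage of a foliation of $\fv$ by orbits of screw motions, and we are done. Assume $R_Z\ne0$. Since $d\phi_e$ vanishes on $[\fk,\fk]$, the space $W$ is isotropic. We set $\ell=0\in W$ in this case.

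\textit{Case 2: $Z\notin\fk$.} Then $W$ is isotropic, and $\fk=\{w+\lr{\ell,w}Z~|~w\in W\}$ for some $\ell\in W$. The line $V_1=\R(Z-\ell)$ is fixed by $G$. Writing $R_w=d\phi_e(w+\lr{\ell,w}Z)$ and $c=(1+|\ell|^2)^{-1}$, we have
\[\pi=a(Z-\ell)+e^{-R_{w+a\ell}}e^{-aJ/2}x,\qquad a=c\,(s-\lr{\ell,w}).\]

In both cases, for $x,\xi\in V$, define $\mu\in W$ by $\lr{\mu,w}=-\lr{R_wx,\xi}$. It is bilinear in $(x,\xi)$, and $G$-invariant because $G$ is abelian. Pull back by $\pi$, at $\exp x$, the covector $\xi$ in Case 1, and the covector $\xi+\eta\,da$, $\eta\in\R$, in Case 2. The result is $\lr{\mu-\sigma\ell,dw}+\sigma\,ds+\lr{\xi,dx}$, where
\[\sigma=-\lr{R_Zx,\xi}\quad\text{(Case 1)},\qquad \sigma=c\big(\eta+\lr{\mu,\ell}-\tfrac12\Omega(x,\xi)\big)\quad\text{(Case 2)}.\]
By Proposition \ref{prop:converse}, its squared norm
\begin{multline}\label{eq:heis}
|\mu|^2+|\xi|^2+\sigma\big(\Omega(x,\xi)+2\lr{\mu,Bx-\ell}\big)\\
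+\sigma^2\big(1+|\ell|^2-2\lr{\ell,Bx}+Q(x)\big)
\end{multline}
is a $G$-invariant polynomial. We deduce that
\begin{equation}\label{eq:invariants}
\Omega(x,\xi),\qquad \lr{\mu,Bx},\qquad Q(x),\qquad\lr{\ell,Bx}
\end{equation}
are all $G$-invariant. In Case 1, $\sigma$ is a non-zero invariant polynomial, and it suffices to take the terms of degree $2$, $3$ and $4$ in $x$ of \eqref{eq:heis}. In Case 2, the coefficient of $\eta^2$ gives the invariance of $Q(x)$ and $\lr{\ell,Bx}$. In the coefficient of $\eta$, the term of degree $3$ in $x$ is $c^2(2\lr{\mu,\ell}-\Omega(x,\xi))Q(x)$, which gives the invariance of $\Omega(x,\xi)$. The term of degree $2$ then gives that of $\lr{\mu,Bx}$.

By \eqref{eq:invariants}, $G$ commutes with $J$ and preserves $|Bx|$. Since $W$ is isotropic and $\Omega$ is non-degenerate, $B$ is onto. Therefore $g(Bx)=B(gx)$ defines an orthogonal action of $G$ on $W$. The resulting action on $\fv=W\oplus V$ preserves $\Omega$ and fixes $\ell$. Letting $G$ fix $Z$, we obtain an action on $N$ by isometric automorphisms, which preserves $K$ and induces the given action on $\fm$.

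The invariance of $\lr{\mu,Bx}$ says that $R_{gBx-Bx}\,x=0$ for $g\in G$. As $G$ is abelian, a generic $x\in V$ is annihilated by no non-zero element of its Lie algebra. Hence $R_{gw}=R_w$ for all $w\in W$, that is, $\phi(g(k))=\phi(k)$ for all $k\in K$. It follows that the isometries
\[p\mapsto k\cdot\phi(k)(p),\qquad k\in K,\]
form a connected group. The orbit of $\Exp x$, $x\in\fm$, is the leaf $\{k\Exp(\phi(k)x)\}$. So $\F$ is homogeneous, and the first assertion is proved.

A preimage foliation of dimension $1$ or $2n$ has $R=0$. It consists of the cosets of a normal subgroup, and is homogeneous. Now let $2\le p\le 2n-1$. Choose orthonormal $w_0,e_1,e_2\in\fv$ with $\Omega(w_0,e_1)\ne0$, and a $(p-1)$-dimensional space $W\ni w_0$ orthogonal to $e_1,e_2$. Let $e^{R_w}$ rotate the plane of $e_1,e_2$ by the angle $\lr{w,w_0}$, and let $\F$ be the preimage of the corresponding foliation of $\fv$. By \eqref{eq:A}, the basic fields $X=\phi e_1$, $Y=\phi e_2$ satisfy $A_XY\in-w_0+\R Z$ along $K$.

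The Ricci tensor of $N$ has exactly one positive eigenvalue, with eigenvector $Z$ (see \cite{Eb}). So a connected group of isometries preserves $Z$ and $\Omega=-dZ^\flat$. If its orbits were the leaves, it would also preserve basic fields, and $\Omega(A_XY,X)=-\Omega(w_0,\phi(k)e_1)$ would be constant along $K$. It is not, so $\F$ is inhomogeneous.
\end{proof}

\subsection{Compact nilmanifolds}

\begin{proof}[Proof of Theorem C]
The cosets of a normal subgroup form a left-invariant metric foliation, which descends to $\Gamma\backslash N$. Conversely, let $\F$ be a $\Gamma$-invariant metric foliation of $N$. After a left translation, which conjugates $\Gamma$, it is given by $(K,\phi)$ as in Theorem A.

For $\gamma\in\Gamma$, the coset $\gamma K$ is a leaf, so $d(\gamma k,K)$ does not depend on $k\in K$. Thus the map $k\mapsto K\gamma k\in K\backslash N$ is bounded. It is polynomial in Malcev coordinates, hence constant. So $\Gamma$ normalizes $K$. As $\Gamma$ is Zariski dense, $K$ is normal.

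By (F1) and cocompactness, every leaf stays within a fixed distance of some leaf $\gamma K$. Hence the images of the leaves in $N/K$ have uniformly bounded diameter. For $y\in V_i$ and $k\in K$, the points $\exp(ty)$ and $k\exp(t\phi(k)y)$ lie in one leaf. So $\exp(-ty)\exp(t\phi(k)y)$ stays in a compact subset of $N_i/K$ as $t\to\infty$. Its image in $N_i/N_{i+1}\cong V_i$ is $t(\phi(k)y-y)$. Therefore $\phi$ is trivial, and the leaves are the cosets of $K$.
\end{proof}

\subsection{A foliation of a third kind}

For a homogeneous foliation, the Laplacian maps basic functions to basic functions. The same holds for the preimage of a homogeneous foliation of a quotient group of $N$, since the quotient map intertwines the Laplacians. The following metric foliation is of neither kind.

\begin{example}\label{ex}
On $\R^3$, with coordinates $(x_1,x_2,s)$, consider the vector fields
\[\partial_1-x_1x_2\,\partial_s,\qquad\partial_2+x_1^2\,\partial_s,\qquad f\,\partial_s,\]
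where $f$ runs through $1$, $1+x_1$, $x_2$, $x_1^2$, $\sqrt3\,x_1x_2$, $\sqrt2\,x_2^2$. They form a basis of an $8$-dimensional nilpotent Lie algebra $\fn$, and we declare them orthonormal. The group $N$ acts transitively on $\R^3$ from the right. On functions pulled back by an orbit map $N\to\R^3$, the Laplacian of $N$ is the sum of the squares of these fields:
\[\partial_1^2+\partial_2^2+2x_1\partial_\vartheta\partial_s+\big(2+2x_1+|x|^2+2|x|^4\big)\partial_s^2-x_2\partial_s,\]
where $\partial_\vartheta=x_1\partial_2-x_2\partial_1$. Let $\pi\colon N\to\mathbb C$ be the orbit map followed by $(x_1,x_2,s)\mapsto e^{-is}(x_1+ix_2)$. It is a submersion with connected fibers. On functions of $\pi$ we have $\partial_s=-\partial_\vartheta$, and the Laplacian becomes
\[\partial_1^2+\partial_2^2+\big(2+|x|^2+2|x|^4\big)\partial_\vartheta^2+x_2\partial_\vartheta .\]
All terms but the last are rotation invariant, and so descend to $\mathbb C$. In particular the principal symbol descends, so $\pi$ is a Riemannian submersion for a suitable metric on $\mathbb C$. The last term does not descend, so the Laplacian does not preserve basic functions.
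\end{example}

\end{document}
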